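\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\symp}{\mathrm{symp}}
\newcommand{\assoc}{\mathrm{assoc}}
\newcommand{\coassoc}{\mathrm{coassoc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
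\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Liouville's theorem in dimensions seven and eight]{Liouville's theorem for calibrations in dimensions seven and eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikonen and Pankka proved that, for $3\le n\le m\le 6$, the Special Lagrangian form is the only calibration in $\Lambda^n\R^m$ without the Liouville property. We extend this classification to all $3\le n\le m\le 8$ other than $(n,m)=(4,8)$: the Liouville property fails exactly when the calibrated planes include a copy of the Special Lagrangian or the coassociative Grassmannian. In this range every nonconstant conformal curve is inner M\"obius, Special Lagrangian, associative, or a reparametrization of a single coassociative curve.

We show that the same criterion decides the existence of non-affine entire conformal curves for all $m\le 8$, including $(4,8)$, and for $n=3$ in every codimension. Both criteria fail in $\Lambda^4\R^9$.
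\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Liouville's theorem, M\"obius transformations are the only nonconstant conformal maps from a domain of $\R^n$ into $\R^n$ when $n\ge3$. Gehring \cite{Geh} and Reshetnyak \cite{Res} extended this to the Sobolev class $W^{1,n}_{\mathrm{loc}}$. Ikonen and Pankka \cite{IP} asked when the theorem survives if the Jacobian determinant is replaced by a calibration in the sense of Harvey and Lawson \cite{HL}.

A constant coefficient form $\omega\in\Lambda^n\R^m$ is a \emph{calibration} if its maximum on orthonormal $n$-frames is one. The planes on which the maximum is attained are \emph{calibrated}; they are oriented by $\omega$ and form the set $\Gr(\omega)$. A \emph{conformal $\omega$-curve} on a domain $\Omega\subset\R^n$ is a map $F\in W^{1,n}_{\mathrm{loc}}(\Omega,\R^m)$ with
\[
\|DF\|^n=\star F^*\omega\quad\text{almost everywhere.}
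\]
It is \emph{inner M\"obius} if it is a M\"obius transformation of $\bS^n$ followed by an isometric embedding $\R^n\to\R^m$. By \cite[Theorem 1.3]{IP}, the \emph{Liouville property} of $\omega$ means that all nonconstant conformal $\omega$-curves are inner M\"obius. We always assume $n\ge3$.

The relevant models are the Special Lagrangian form $\omega_\SL=\re(dz_1\wedge\dots\wedge dz_n)$ on $\C^n$ and the associative and coassociative forms, which we write on $\C^3\times\R$ as
\[
\omega_\assoc=\omega_\SL+ds\wedge\omega_\symp,\qquad
\omega_\coassoc=ds\wedge\omega_\SL+\tfrac12\,\omega_\symp^2 .
\]

The main theorem of Ikonen and Pankka \cite[Theorem 1.7]{IP} says that, for $m\le6$, only calibrations face equivalent to $\omega_\SL$ fail the Liouville property. They also showed that $\omega_\assoc$ fails it, and they left $\omega_\coassoc$ open. Recently Ikonen \cite[Theorem 1.4]{Iko} exhibited nonlinear homogeneous associative and coassociative curves, so $\omega_\coassoc$ fails it as well.

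\subsection{The Liouville property up to dimension eight}

We show that these examples account for all failures in $\R^7$, and for all failures in $\R^8$ outside the middle degree.

\begin{definition*}
A calibration $\omega\in\Lambda^n\R^m$ \emph{contains} a calibration $\tau\in\Lambda^n\R^k$ if some linear isometric embedding $\R^k\to\R^m$ maps $\Gr(\tau)$ into $\Gr(\omega)$.
\end{definition*}

\begin{theorem}\label{thm:main}
Let $3\le n\le m\le 8$ and $(n,m)\ne(4,8)$. A calibration $\omega\in\Lambda^n\R^m$ has the Liouville property if and only if it contains neither $\omega_\SL$ nor $\omega_\coassoc$.

Explicitly, up to orthogonal transformations, the calibrations on $\R^7$ without the Liouville property are
\[
\omega_\SL+a\,ds\wedge\omega_\symp\quad(0\le a\le1)\qquad\text{and}\qquad\pm\,\omega_\coassoc,
\]
and those of degree three on $\R^8=\C^3\times\R^2$ are the calibrations of the form
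\begin{equation}\label{eq:normal}
\omega_{a,v}=\omega_\SL+a\,ds\wedge\omega_\symp+v^\flat\wedge ds\wedge dt,\qquad a\ge0,\ v\in\C^3 .
\end{equation}
\end{theorem}

In particular, in this range the dense $G_\delta$ set of \cite[Theorem 1.10]{IP} is open.

Theorem \ref{thm:main} follows from a description of the exceptional curves. A \emph{Special Lagrangian subspace} for $\omega\in\Lambda^3\R^m$ is a six-dimensional subspace on which $\omega$ equals $\omega_\SL$ in suitable orthonormal coordinates. We call $\omega$ \emph{associative} if it is the pullback of $\omega_\assoc$ under an orthogonal projection onto a copy of $\R^7$.

The links of coassociative cones are the Lagrangian submanifolds of the nearly K\"ahler $\bS^6$. Ejiri \cite{Eji} proved that if such a link has constant curvature, then the curvature is $1$ or $1/16$. The second value is realized by a homothetic immersion $f_E\colon\bS^3\to\bS^6$; see Mashimo \cite{Mas}. Thus, for one orientation of $\R^4$,
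\[
E\colon\R^4\to\R^7,\qquad E(x)=|x|^4f_E(x/|x|),
\]
is a conformal $\omega_\coassoc$-curve.

\begin{theorem}\label{thm:curves}
Let $n$, $m$, and $\omega$ be as in Theorem \ref{thm:main}, and let $F$ be a nonconstant conformal $\omega$-curve which is not inner M\"obius. Then one of the following holds:
\begin{enumerate}
\item $n=3$ and $F$ maps into a translate of a Special Lagrangian subspace;
\item $n=3$ and $\omega$ is associative;
\item $(n,m)=(4,7)$, $\omega=\pm\omega_\coassoc$ in suitable orthonormal coordinates, and $F=A\circ E\circ g$ for an isometry $A$ of $\R^7$ and a M\"obius transformation $g$ of $\bS^4$.
\end{enumerate}
\end{theorem}

Case (3) classifies the conformal coassociative curves, a problem mentioned in \cite[Section 6.2]{IP}.

The proof in \cite{IP} goes through the list of calibrations on $\R^6$ due to Dadok and Harvey \cite{DH83} and Morgan \cite{Mor}. Harvey and Morgan \cite{HM} obtained such a list for $\R^7$, but we know of none for $\R^8$; see \cite{DHM} for partial results in degree four. We use no list. Instead we expand the comass inequality to fourth order along curves of calibrated planes. In a direction of rank three, the quartic term is twice the squared area of the triangle whose sides are the singular values. When this triangle degenerates, a Special Lagrangian form appears. For $3$-folds in $\R^8$ we show that it does degenerate unless the submanifold is ruled, and we treat ruled submanifolds by looking at them from infinity.

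\subsection{Entire curves}

For curves defined on all of $\R^n$ we can include the pair $(4,8)$ and, in degree three, remove the bound on $m$.

\begin{theorem}\label{thm:entire}
Let $\omega\in\Lambda^n\R^m$ be a calibration, where either $n=3$ and $m$ is arbitrary, or $3\le n\le m\le8$. Then every conformal $\omega$-curve $\R^n\to\R^m$ is affine if and only if $\omega$ contains neither $\omega_\SL\in\Lambda^n\R^{2n}$ nor $\omega_\coassoc$.
\end{theorem}

The bound $m\le 8$ cannot be raised in either Theorem \ref{thm:main} or Theorem \ref{thm:entire}. This follows from a comass computation of Gluck, Mackenzie, and Morgan \cite{GMM}.

\begin{proposition}\label{prop:nine}
There is a calibration in $\Lambda^4\R^9$ which has a non-affine entire conformal curve and contains neither $\omega_\SL$ nor $\omega_\coassoc$.
\end{proposition}

\begin{remark*}
We have not been able to prove the criterion of Theorem \ref{thm:main} for $(n,m)=(4,8)$, or for $n=3$ and $m\ge9$. In these cases we obtain only Theorem \ref{thm:entire}.
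\end{remark*}

\subsection*{Organization of the article}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:fourth} contains the fourth order expansion, and Section \ref{sec:cones} two lemmas on cones. We treat degrees $n\ge4$ in Section \ref{sec:high} and degree three in Section \ref{sec:three}, where Theorems \ref{thm:main} and \ref{thm:curves} are proved. Entire curves are the subject of Section \ref{sec:entire}.

\section{Preliminaries}\label{sec:prelim}

Inner products are extended complex bilinearly, and $|v|^2=\ip{v,\bar v}$. The irreducible representation of $\SO(3)$ of dimension $2d+1$ is denoted by $V_d$.

\subsection{Conformal curves}

We use the following known facts.
\begin{itemize}
\item[(C1)] A conformal curve is $n$-harmonic and $C^{1}$. Where $DF\ne0$, it is a real analytic immersion with minimal, conformally flat image \cite[Theorem 1.1 and Proposition 3.1]{IP}.
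\item[(C2)] A conformal curve which is inner M\"obius on an open subset is inner M\"obius. If $\|DF\|$ has a positive local maximum, then $F$ is affine \cite[Corollaries 4.5 and 4.6]{IP}.
\item[(C3)] If $\tau$ has degree two or $\tau=\omega_\SL$, then connected conformally flat submanifolds calibrated by $ds\wedge\tau$ are open parts of affine planes \cite[Theorem 5.5 and Lemma 5.3]{IP}.
\item[(C4)] For a nonconstant conformal curve, $\{DF=0\}$ is discrete \cite[Theorem 1.1]{Iko}.
\end{itemize}
We need (C4) only to pass from a ball to the whole domain in Theorem \ref{thm:curves}(1).

\subsection{Conformally flat submanifolds}

Call $M^n\subset\R^m$ \emph{admissible} if it is connected, real analytic, conformally flat, and $\omega$-calibrated, and its second fundamental form $\alpha$ is not identically zero. Connected open subsets of $M$ are again admissible.

At a point of $M$, let $T$ and $N$ be the tangent and normal spaces, and let $N_1\subset N$ be the span of the values of $\alpha$. The tensors $\alpha$ and $\gamma=\nabla\alpha$ are symmetric and trace free. Put $\alpha_X=\alpha(X,\cdot)$ and $\gamma_X=\gamma(X,X,\cdot)$, so that $\Ric(X,X)=-|\alpha_X|^2$. Let $S$ be the Schouten tensor. By conformal flatness and the Gauss equation, $\nabla S$ and
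\begin{equation}\label{eq:gauss}
\ip{\alpha(X,Y),\alpha(Z,U)}-\ip{X,Y}S(Z,U)-S(X,Y)\ip{Z,U}
\end{equation}
are totally symmetric.

A \emph{nullity vector} is a vector $X\neq0$ with $\alpha_X=0$. If $\alpha\ne0$ and $e_0$ is a unit nullity vector, then \eqref{eq:gauss} gives
\begin{equation}\label{eq:nullity}
S=\tfrac{\kappa}{2}\bigl(\ip{\cdot,\cdot}-2\,e_0^\flat\otimes e_0^\flat\bigr).
\end{equation}
Every plane in $e_0^\perp$ has curvature $\kappa$, and $\kappa<0$ because the scalar curvature is $-|\alpha|^2$. Hence all nullity vectors are multiples of $e_0$. We also recall that the integral curves of a nullity line field are straight lines.

\subsection{Flat bilinear forms}

A symmetric bilinear map $\beta\colon V\times V\to W$ is \emph{flat} if $\ip{\beta(X,Y),\beta(Z,U)}$ is totally symmetric. The next lemma belongs to the theory of Cartan and Moore; see \cite{Moo}.

\begin{lemma}\label{lem:flat}
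Let $W$ carry a nondegenerate inner product of index at most one, and let $\dim W\le\dim V$. If $\beta$ is flat and one of its components is positive definite, then $\beta_Y=\beta(Y,\cdot)$ has rank at most one for some $Y\ne0$.
\end{lemma}

\begin{proof}
Choose $X$ for which $\beta_X$ has maximal rank, and suppose first that $\beta_XY=0$ for some $Y\ne0$. Then $\beta(Z,Y)\in\beta_XV$ for all $Z$, since otherwise $\beta_{X+tZ}$ would have larger rank for small $t\ne0$. By flatness, also $\beta(Z,Y)\perp\beta_XV$. So $\beta_YV$ is totally isotropic and has dimension at most one.

Otherwise $\beta_X$ is bijective. By flatness, the commutative product $YZ=\beta_X^{-1}\beta(Y,Z)$ satisfies
\[
\ip{\beta_X((YZ)U),\beta_XU'}=\ip{\beta_X(YZ),\beta(U,U')}=\ip{\beta(Y,Z),\beta(U,U')},
\]
and so it is associative. The multiplication operators therefore have a common complex eigenvector $Y$. The vector $\bar YY$ is real and is a multiple of $Y$. It is nonzero because of the definite component. Hence $Y$ can be taken real, and $\beta_Y$ has rank one.
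\end{proof}

\section{The comass inequality to fourth order}\label{sec:fourth}

Let $T$ be a calibrated plane with positive orthonormal basis $e_1,\dots,e_n$, and let $N=T^\perp$. For $A\in\Hom(T,N)$, write
\[
\omega(e_1+Ae_1,\dots,e_n+Ae_n)=1+\omega_1(A)+\dots+\omega_n(A),
\]
where $\omega_k(A)$ is a linear combination of $k\times k$ minors of $A$. The function
\[
\Phi(A)=\sqrt{\det(I+A^tA)}-\omega(e_1+Ae_1,\dots,e_n+Ae_n)
\]
is nonnegative and vanishes exactly when the oriented graph of $A$ is calibrated. Hence $\omega_1=0$, which is the \emph{first cousin principle} \cite{HL,HM}, and
\[
\Phi(A)=\tfrac12Q(A,A)-\omega_3(A)+\Phi_4(A)+O(|A|^5).
\]
Here $Q(A,A)=|A|^2-2\omega_2(A)$ is positive semidefinite and $\Phi_4$ is quartic. If $A$ has rank three and singular values $\lambda_1\ge\lambda_2\ge\lambda_3$, then $\omega_4(A)=0$ and
\begin{equation}\label{eq:heron}
\begin{split}
8\Phi_4(A)&=2\sum_{i<j}\lambda_i^2\lambda_j^2-\sum_i\lambda_i^4\\
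&=(\lambda_1+\lambda_2+\lambda_3)(\lambda_1+\lambda_2-\lambda_3)(\lambda_1-\lambda_2+\lambda_3)(\lambda_2+\lambda_3-\lambda_1).
\end{split}
\end{equation}

Let $K$ be the kernel of $Q$. Since $\omega_2$ vanishes on maps of rank one, the class $[e\otimes f]$ is a unit vector of the Euclidean space $(\Hom(T,N)/K,Q)$ whenever $e$ and $f$ are unit vectors.

\begin{lemma}\label{lem:rank}
No element of $K$ has rank one. If $A\in K$ has rank two, then $A=\lambda(e_1\otimes f_1+e_2\otimes f_2)$ in suitable orthonormal bases, $\omega(f_1,f_2,e_3,\dots,e_n)=1$, and $\Phi(tA)=0$ for all $t$.
\end{lemma}

\begin{proof}
A singular value decomposition of $A\in K$ gives $\sum\lambda_i[e_i\otimes f_i]=0$. This is impossible with one term and forces $\lambda_1=\lambda_2$ with two. In the latter case $\omega_2(A)=|A|^2/2=\lambda^2$, which gives the other claims.
\end{proof}

\subsection{Special planes}

We call $T$ \emph{special} if there are orthonormal triples $e_i\in T$ and $f_i\in N$ with
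\[
[e_1\otimes f_1]=[e_2\otimes f_2]=[e_3\otimes f_3].
\]

\begin{lemma}\label{lem:special}
If $n=3$, a special plane lies in a Special Lagrangian subspace.
\end{lemma}

\begin{proof}
Order the $e_i$ positively. By Lemma \ref{lem:rank},
\[
\omega(e_1,e_2,e_3)=-\omega(f_1,f_2,e_3)=-\omega(f_1,e_2,f_3)=-\omega(e_1,f_2,f_3)=1.
\]
Every other triple of these six vectors shares two vectors with one of the four triples above. So $\omega$ vanishes on it by the first cousin principle.
\end{proof}

\begin{lemma}\label{lem:curve}
Suppose that $\Phi$ vanishes along a smooth curve $tA+t^2B+O(t^3)$. Then $A\in K$ and $d\omega_3(A)=Q(B,\cdot)$. In particular, the functional $d\omega_3(A)$ vanishes on $K$, and $\omega_3(A)=0$. If $A$ has rank three and $d\omega_3(A)B=0$, then $T$ is special.
\end{lemma}

\begin{proof}
The curve consists of minima of $\Phi$, so $d\Phi$ vanishes along it. The terms of order $t$ and $t^2$ give the first claims. The term of order $t^4$ in $\Phi=0$ now reads
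\[
\Phi_4(A)=d\omega_3(A)B-\tfrac12Q(B,B)=\tfrac12\,d\omega_3(A)B .
\]
If this vanishes and $A$ has rank three, then $\lambda_1=\lambda_2+\lambda_3$ by \eqref{eq:heron}. Choose the signs of the singular vectors so that $A\in K$ reads
\[
\lambda_1[e_1\otimes f_1]=\lambda_2[e_2\otimes f_2]+\lambda_3[e_3\otimes f_3].
\]
Equality holds in the triangle inequality, so the three unit vectors coincide.
\end{proof}

Write a calibrated submanifold as the graph of a map $u$ over a tangent plane $T$. Then $\Phi$ vanishes along $Du(tX)=t\alpha_X+\frac12t^2\gamma_X+O(t^3)$. Thus
\begin{equation}\label{eq:basic}
\alpha_X\in K,\qquad \omega_3(\alpha_X)=0,\qquad d\omega_3(\alpha_X)=\tfrac12Q(\gamma_X,\cdot).
\end{equation}
In particular, $\alpha_X$ never has rank one. Applying Lemma \ref{lem:curve} to the line $t\alpha_X$ of Lemma \ref{lem:rank}, we also get
\begin{equation}\label{eq:ranktwo}
d\omega_3(\alpha_X)=0\quad\text{and}\quad\gamma_X\in K\qquad\text{if $\alpha_X$ has rank two.}
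\end{equation}

The next lemma is an infinitesimal form of the analysis of $\Lambda^3\R^6$ in \cite{DH83,Mor}.

\begin{lemma}\label{lem:threebythree}
At a point of a calibrated submanifold with $\dim N\ge3$, suppose that the orthogonal complement $T'\subset T$ of the nullity vectors has dimension three and that $\dim N_1\le3$. Then $T$ is special.
\end{lemma}

\begin{proof}
Choose a three-dimensional $N'$ with $N_1\subset N'\subset N$. On $\Hom(T',N')$, the form $\omega_2$ is given by a bilinear form on $\Lambda^2T'\times\Lambda^2N'\cong T'\times N'$. Its singular value decomposition provides orthonormal bases in which
\[
Q(A,A)=|A|^2+2\sum_{i<j}q_{ij}(A_{ii}A_{jj}-A_{ij}A_{ji}).
\]
Here $q_{ij}$ is the inner product of $s_i=[e_i\otimes f_i]$ and $s_j$. If all $s_i$ are parallel, then $T$ is special after a change of signs. Otherwise we may assume $|q_{13}|,|q_{23}|<1$. Then $A_{13}=A_{31}=A_{23}=A_{32}=0$ whenever $Q(A,A)=0$. Hence $\alpha(X,e_3)\in\R f_3$ for all $X$. So $\alpha_{e_3}$ has rank at most one and must vanish, contrary to $e_3\in T'$.
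\end{proof}

\subsection{Calibrations with a Special Lagrangian subspace}

We use the following fact twice:
\begin{equation}\label{eq:twoforms}
\text{a $2$-form on $\C^3$ vanishing on all planes of $\Gr(\omega_\SL)$ lies in $\R\,\omega_\symp$.}
\end{equation}
Indeed, such forms are an $\SU(3)$-submodule of $\Lambda^2\R^6=\R\omega_\symp\oplus\mathfrak{su}(3)\oplus\C^3$, and the last two summands contain $dx_1\wedge dx_2\pm dy_1\wedge dy_2$.

\begin{lemma}\label{lem:isolated}
Let $W$ be a Special Lagrangian subspace for a calibration $\omega\in\Lambda^3\R^8$. Then $\omega$ has the form \eqref{eq:normal} with $W=\C^3$ and $a^2+|v|^2\le1$. In particular, $\omega$ is associative if it contains $\omega_\assoc$. If $\omega$ is not associative, then:
\begin{enumerate}
\item if $P\subset W$ is calibrated, and $v=0$ or $v\notin P$, then all calibrated planes near $P$ lie in $W$;
\item $\omega$ has only finitely many Special Lagrangian subspaces.
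\end{enumerate}
\end{lemma}

\begin{proof}
For $w\perp W$, the form $\iota_w\omega|_W$ is a multiple of $\omega_\symp$, by the first cousin principle and \eqref{eq:twoforms}. A rotation of $W^\perp$ gives \eqref{eq:normal}. For a unit vector $e\in W$ with $v=|v|e$, the covector $\omega(e,\partial_s,\cdot)$ has squared norm $a^2+|v|^2$, which is thus at most one. If $\omega$ contains $\omega_\assoc$, choose $W$ inside the corresponding $\R^7$, using the proof of Lemma \ref{lem:special}. Then $a=1$ and so $v=0$.

Now let $a<1$, and let $Q_{a,v}$ be the form $Q$ of $\omega_{a,v}$ at $P$. It depends affinely on $a$ and on the projection of $v$ to $P$. That projection is $\vartheta v'$, where $0\le\vartheta<1$, $v'\in P$, and $|v'|=|v|$. The form $\omega_{a,v'}$ is $\SU(3)$-conjugate to $\omega$, so $Q_{a,v'}\ge0$ and $Q_{a,v}\ge(1-\vartheta)Q_{a,0}$. Similarly $Q_{1,0}\ge0$ gives $Q_{a,0}\ge(1-a)Q_{0,0}$.

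The kernel of $Q_{0,0}$ consists of the trace free symmetric $3\times3$ matrices, so $\dim K\le5$. By the implicit function theorem, the critical points of $\Phi$ near $0$ lie in a manifold of dimension at most five. This manifold contains the five-dimensional family of calibrated planes of $W$ near $P$, and (1) follows.

The set of Special Lagrangian subspaces is compact. If $W_j\to W$ in this set, then by (1), for large $j$, an open set of calibrated planes of $W_j$ lies in $W$. These planes span $W_j$, so $W_j=W$. This proves (2).
\end{proof}

\section{Calibrated cones over space forms}\label{sec:cones}

Suppose that a compact connected group acts orthogonally on a subspace $V\subset\R^m$ and preserves an $\omega$-calibrated cone in $V$. Let $\bar\omega$ be the average of $\omega|_V$ over the group. Then $\bar\omega$ calibrates the cone, and every plane calibrated by $\bar\omega$ is calibrated by $\omega$.

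We need the local classification, due to Bryant \cite{Bry}, of connected minimal surfaces of constant curvature $c$ in a unit sphere. The case $c<0$ does not occur. If $c>0$, the surface is congruent to an open part of the $\SO(3)$-orbit of a zonal unit vector $f_0\in V_d$. If $c=0$, it is congruent to a part of
\begin{equation}\label{eq:torus}
y\mapsto\bigl(r_1e^{i\ip{k_1,y}},\dots,r_qe^{i\ip{k_q,y}}\bigr)\in\C^q,
\end{equation}
where the $k_j\in\R^2$ have equal length and are pairwise nonparallel.

\begin{lemma}\label{lem:cone3}
Let $\omega\in\Lambda^3\R^m$ calibrate the cone over a surface of constant curvature $c\ne1$ in $\bS^{m-1}$. Then $\omega$ contains $\omega_\assoc$, or the cone lies in a Special Lagrangian subspace.
\end{lemma}

\begin{proof}
By analyticity, the cone over the whole model surface is calibrated, so we may average.

Let $c>0$, so that $d\ge2$. The skew operator $\iota_{f_0}\bar\omega$ acts on the weight $k$ line of $V_d\otimes\C$ by a number $i\lambda_k$ with $|\lambda_k|\le1$. We have $\lambda_0=0$ and, up to an overall sign, $\lambda_1=1$. The map $v\mapsto\iota_v\bar\omega\in\mathfrak{so}(V_d)$ is equivariant. Hence $\iota_{f_0}\bar\omega$ is an eigenvector of the Casimir operator with eigenvalue $D=d(d+1)$, that is,
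\[
c_k(\lambda_{k+1}-\lambda_k)-c_{k-1}(\lambda_k-\lambda_{k-1})=-D\lambda_k,\qquad c_k=D-k(k+1),
\]
for $1\le k\le d$. The equation for $k=1$ gives $\lambda_2=1$. The one for $k=2$ excludes $d=2$ and gives $\lambda_3=-6/(D-6)$. If $d>3$, the one for $k=3$ gives $\lambda_4=-(D+6)/(D-6)<-1$. Therefore $d=3$. The invariant $3$-form on $V_3$ is unique up to scale, and it is the associative form because $\SO(3)$ acts through $G_2$. So $\omega$ contains $\omega_\assoc$.

Let $c=0$, and average over the closure of the action of $\R^2$ in \eqref{eq:torus}. An invariant monomial of degree three in the $dz_j$ and $d\bar z_j$ requires $\pm k_j\pm k_{j'}\pm k_{j''}=0$ for three distinct indices. The three directions then meet at angles $\pi/3$, so any one determines the other two. Thus, after conjugating some coordinates, $\bar\omega$ is a sum of multiples of Special Lagrangian forms on mutually orthogonal copies of $\C^3$. By \cite[Lemma 2.6]{IP}, each plane calibrated by such a sum lies in a summand of comass one. So the cone lies in such a summand. All Special Lagrangian planes of that summand are $\omega$-calibrated, and the proof of Lemma \ref{lem:special} shows that it is a Special Lagrangian subspace for $\omega$.
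\end{proof}

The following notation will be used whenever $\alpha$ is a trace free form on a three-dimensional space and $X$ is a unit vector with $\alpha(X,X)=0$. Choose a complex vector $\xi\perp X$ with $\ip{\xi,\xi}=0$ and $\ip{\xi,\bar\xi}=1$, and put
\begin{equation}\label{eq:numu}
\nu=\alpha(X,\xi),\qquad \mu=\alpha(\xi,\xi).
\end{equation}
Note that $\alpha(\xi,\bar\xi)=0$.

\begin{lemma}\label{lem:killing}
Let $L^3\subset\bS^7$ have constant curvature $c<1$ and a calibrated cone. Then at every point there is a unit vector $X$ with $\alpha(X,X)=0$. Every smooth unit vector field with this property is a Killing field.
\end{lemma}

\begin{proof}
Since $\dim N=4$, the form $\alpha$ annihilates a nonzero trace free symmetric tensor. After subtracting its middle eigenvalue times the metric, this tensor becomes a symmetric product of two real vectors. So $\alpha(Y,Y')=0$ for unit vectors $Y,Y'$. If they are parallel, take $X=Y$.

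Otherwise let $\vartheta$ be their angle. By the Gauss equation, $|\alpha_Y|^2=2(1-c)$. By Lemma \ref{lem:rank}, $\alpha_Y$ is conformal on $Y'^\perp$, so $|\alpha(Y,Y)|^2=(1-c)\sin^2\vartheta$. The same holds for $Y'$. The Gauss equation also gives $\ip{\alpha(Y,Y),\alpha(Y',Y')}=-(1-c)\sin^2\vartheta$. Hence $\alpha(Y,Y)+\alpha(Y',Y')=0$. Thus $\alpha$ is trace free on the span of $Y,Y'$, and we let $X$ be its unit normal.

Now let $X$ be a field as in the statement. Lemma \ref{lem:rank} gives $\ip{\nu,\nu}=0$, and the Gauss equation gives $|\nu|^2=|\mu|^2=1-c$. Write $\nabla_XX=\bar a\xi+a\bar\xi$ and $\nabla_\xi X=\ell\xi+b\bar\xi$. From $\gamma(Z,X,X)=-2\alpha(\nabla_ZX,X)$ and $\tr\gamma=0$ we obtain
\[
\gamma(X,X,\xi)=-2\ell\nu-2b\bar\nu,\qquad\gamma(\bar\xi,X,\xi)=\bar a\nu+a\bar\nu .
\]
Therefore
\begin{align*}
\nabla^\perp_X\nu&=\bigl(\ip{\nabla_X\xi,\bar\xi}-2\ell\bigr)\nu-2b\bar\nu+\bar a\mu,\\
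\nabla^\perp_{\bar\xi}\nu&=\bigl(\ip{\nabla_{\bar\xi}\xi,\bar\xi}+\bar a\bigr)\nu+a\bar\nu+\bar b\mu .
\end{align*}
Both vectors pair to zero with $\nu$. This gives $2|b|\le|a|\le|b|$, so $a=b=0$. Since $|\nu|$ is constant and $\ip{\nabla_X\xi,\bar\xi}$ is imaginary, $\re\ell=0$. Thus $\nabla X$ is skew.
\end{proof}

\section{Calibrations of degree at least four}\label{sec:high}

\begin{lemma}\label{lem:lowcodim}
At a point of an admissible $M^n$ where $\alpha\ne0$, we have $\dim N_1\ge n-1$.
\end{lemma}

\begin{proof}
Suppose that $\dim N_1\le n-2$. By \eqref{eq:gauss}, the map $(\alpha,\ip{\cdot,\cdot},S)$ is flat with values in the Lorentz space $N_1\oplus\R^{1,1}$. Lemmas \ref{lem:flat} and \ref{lem:rank} give a unit nullity vector $e_0$. By \eqref{eq:nullity}, the map $(\alpha,\sqrt{-\kappa}\,\ip{\cdot,\cdot})$ is flat on $e_0^\perp$ with values in the Euclidean space $N_1\oplus\R$. The same lemmas give a nullity vector in $e_0^\perp$, which is impossible.
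\end{proof}

\begin{proposition}\label{prop:coassoc}
Let $M^4\subset\R^7$ be admissible. Then $\omega=\pm\omega_\coassoc$ in suitable orthonormal coordinates, and an open part of $M$ is congruent to a part of $E(\R^4)$.
\end{proposition}

\begin{proof}
We may assume that $\alpha$ vanishes nowhere. Then $N_1=N$ by Lemma \ref{lem:lowcodim}.

\emph{Step 1: the tangent planes are special.} If there is a nullity vector, this is Lemma \ref{lem:threebythree}. Suppose there is none. We claim that for every hyperplane $H\subset T$, some $\alpha_X|_H$ is invertible.

By \cite[Theorem 1.1]{EH}, a linear space of singular complex $3\times3$ matrices has one of the following properties: (a) the matrices have a common kernel vector; (b) their images lie in a common plane; (c) they map a common plane into a common line; (d) they are all skew in suitable bases of the source and target. Suppose the claim fails, and apply this to the complex span of the $\alpha_X|_H$.

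Case (a) gives a nullity vector. In case (b), a component of $\alpha$ vanishes on $T\times H$. Being trace free, it vanishes identically, contrary to $N_1=N$. In case (c), the plane in $H\otimes\C$ contains a real $Y\ne0$, and $\alpha_Y$ has rank at most one. In case (d), $\alpha|_{H\times H}$ corresponds to a trilinear form on $H$ which is symmetric in the first two variables and skew in the last two. It is therefore zero, and $\alpha_Y$ has rank at most one for $Y\in H$. So (c) and (d) also give nullity vectors, and the claim follows.

Every $3$-vector in $T$ is simple. Hence $\omega_3(A)$ is a multiple of $\det(A|_H)$ for some $H$. By the claim and \eqref{eq:basic}, $\omega_3=0$ and some $\alpha_X$ has rank three. By Lemma \ref{lem:curve}, $T$ is special.

\emph{Step 2: the calibration.} Let $\partial_s\in T$ be a unit vector orthogonal to the triple $e_i$. Lemma \ref{lem:special}, applied to $\iota_{\partial_s}\omega$, gives $\omega=ds\wedge\omega_\SL+\chi$ with $\chi\in\Lambda^4\R^6$. By the first cousin principle, the $2$-form $\star\chi$ vanishes on $P^\perp=iP$ for all $P\in\Gr(\omega_\SL)$. So $\chi=\frac a2\omega_\symp^2$ by \eqref{eq:twoforms}, and $|a|\le1$.

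If $|a|<1$, then $\omega$ is a proper convex combination of the calibrations with $a=\pm1$. Both then calibrate $M$, and so does their mean $ds\wedge\omega_\SL$. This contradicts (C3). Thus $a=\pm1$.

\emph{Step 3: the second fundamental form.} Identify $T$ with the quaternions, with imaginary units $q_1,q_2,q_3$. The linearized coassociative equation \cite[Section IV.2]{HL} says that, in a suitable normal frame, the shape operators satisfy $\sum_jq_jA_j(x)=0$. Being symmetric and trace free, they can be written as
\[
A_j(x)=\sum_{k,l}(C_l)_{jk}\,q_k\,x\,q_l .
\]
The equation then says that the matrices $C_1,C_2,C_3$ are symmetric and trace free.

The curvature operator is $\phi\mapsto\sum_jA_j\phi A_j$ on skew operators. Its diagonal blocks on left and right multiplications are $2P-(\tr P)I$, with $P=\sum_lC_l^2$ and $P=(\tr C_kC_l)_{kl}$, respectively. The Weyl tensor vanishes, so both blocks are scalar. After scaling, the $C_l$ are thus orthonormal and $\sum_lC_l^2=I$.

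Complete them by $D_1,D_2$ to an orthonormal basis of the trace free symmetric matrices, with $\det D_1=0$. The squares of any such basis sum to $\frac53I$. After a rotation, $D_1=\diag(1,-1,0)/\sqrt2$, and then $D_2^2=\diag(1,1,4)/6$. As $\tr D_2=0$, the matrix $D_2$ is diagonal. So the $C_l$ span the off-diagonal matrices, and after a further rotation $(C_l)_{jk}$ is a fixed multiple of $|\epsilon_{jkl}|$. In the coordinates $x=x_0+\sum x_jq_j$, this means that
\begin{equation}\label{eq:xyz}
\alpha(x,x)=\lambda\,(x_2x_3,\;x_3x_1,\;x_1x_2),\qquad\lambda\neq0 .
\end{equation}

\emph{Step 4: integration.} By \eqref{eq:xyz}, there is a unit nullity field $e_0$. Formula \eqref{eq:nullity} and the symmetry of $\nabla S$ show that $\nabla e_0$ is a multiple of the identity on $e_0^\perp$. So $de_0=h\,(dp-e_0^\flat\,e_0)$ for a function $h$, where $p$ is the position vector. If $h\equiv0$, then $M$ is calibrated by $e_0^\flat\wedge\iota_{e_0}\omega$, contrary to (C3). Otherwise $d^2e_0=0$ gives $dh=-h^2e_0^\flat$, and $p-e_0/h$ is constant on an open set.

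Thus a part of $M$ is a cone. Its link $L\subset\bS^6$ has constant curvature $c<1$ by \eqref{eq:nullity}, and $c=1/16$ by Ejiri's theorem. The frame $e_1,e_2,e_3$ in \eqref{eq:xyz} consists of the directions with $\alpha(X,X)=0$ and can be chosen smooth locally. By Lemma \ref{lem:killing}, $\ip{\nabla_{e_i}e_j,e_k}$ is totally skew. Since $|\nabla e_j|^2=\Ric(e_j,e_j)=2c$ for a unit Killing field, it equals $\frac14\epsilon_{ijk}$ after a change of signs.

The same holds for $f_E$. Hence there are a local isometry matching the frames and an isometry of normal bundles matching the second fundamental forms. Let $\delta$ be the difference of the two normal connections. By the Codazzi equation, $\ip{\delta_X\alpha(Y,Z),\alpha(U,U')}$ is symmetric in $X,Y,Z$. It also changes sign when the two pairs are exchanged, so it is totally symmetric and zero. As $N_1=N$, we get $\delta=0$. The two links are therefore locally congruent.
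\end{proof}

\section{Calibrations of degree three}\label{sec:three}

In the next two subsections $\omega\in\Lambda^3\R^8$.

\subsection{Submanifolds without special tangent planes}

\begin{proposition}\label{prop:dichotomy}
If an admissible $M^3\subset\R^8$ has no special tangent plane, then an open part of $M$ is ruled by straight lines.
\end{proposition}

\begin{proof}
Shrink $M$ so that the dimensions of $N_1$ and of the nullity space are constant. If there are nullity vectors, we are done. Otherwise $\dim N_1\ge4$ by Lemma \ref{lem:threebythree}.

Let $\psi=\omega|_N$, so that $\omega_3(A)=\psi(Ae_1,Ae_2,Ae_3)$. We first show that
\begin{equation}\label{eq:psi}
\psi|_{N_1}=0 .
\end{equation}
Regard $\alpha$ as a linear map from the trace free symmetric tensors $V_2$ onto $N_1$. By \eqref{eq:basic}, $\alpha^*\psi$ vanishes, for each unit $X$, on the trace free parts of the products $X\odot Y$. These form the sum of the weight $0$ line and the weight $1$ plane for rotations about $X$. Under $\Lambda^3V_2\cong\mathfrak{so}(V_2)=V_1\oplus V_3$, this $3$-plane corresponds to the generator $R_2$ of rotations of the weight $2$ plane. Let $R_1$ be the generator for the weight $1$ plane. The elements of $V_1$ fixed by rotations about $X$ are the multiples of $R_1+2R_2$. So $R_2$ is neither in $V_1$ nor orthogonal to it, and its orbit spans $\mathfrak{so}(V_2)$. This proves \eqref{eq:psi}.

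If $\dim N_1=5$, then $\psi=0$ and every $\alpha_X$ with $X\ne0$ has rank three. By Lemma \ref{lem:curve}, $T$ would be special. So $\dim N_1=4$. Let $\eta$ be a unit normal field orthogonal to $N_1$. Write $\psi=\eta^\flat\wedge\psi'$ with $\psi'\in\Lambda^2N_1^*$, and put $\theta=\ip{\gamma,\eta}$. For $A$ with values in $N_1$,
\begin{equation}\label{eq:dpsi}
d\omega_3(A)B=\bigl(\ip{B,\eta}\wedge A^*\psi'\bigr)(e_1,e_2,e_3).
\end{equation}

The kernel of $\alpha$ on $V_2$ is a line. As in Lemma \ref{lem:killing}, there are unit vectors $X,X'$ with $\alpha(X,X')=0$. They are unique up to signs and order, because the middle eigenvalue of a symmetric product is zero. Hence $\alpha_X$ and $\alpha_{X'}$ have rank two, and $\alpha_Y$ has rank three for $Y\notin\R X\cup\R X'$. After shrinking $M$, we may assume that $X,X'$ are analytic, and either everywhere independent or everywhere equal. Differentiating $\alpha(X,X')=0$ gives
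\begin{equation}\label{eq:theta}
\theta(X,X',\cdot)=0 .
\end{equation}

\emph{Case 1: $X$ and $X'$ are independent.} Let $p(t)\in M$ be the point above $tX'\in T$. Let $P(t)$ be the graph, over $T_{p(t)}M$, of the map $t\alpha_X$ taken at $p(t)$. It is calibrated by Lemma \ref{lem:rank}. With $Z(t)=Z+Du(tX')Z$, it consists of the vectors $Z(t)+t\alpha(X,Z(t))$ for $Z\in T$. So $P(t)$ is the graph over $T$ of $tA+t^2B+O(t^3)$, where
\[
A=\alpha_{X+X'},\qquad B=\tfrac12\gamma_{X'}+B',\qquad B'Z=\nabla^\perp_{X'}\bigl(\alpha(X,Z(t))\bigr).
\]
By \eqref{eq:theta}, $\ip{B',\eta}=0$, and hence $d\omega_3(A)B'=0$. By \eqref{eq:ranktwo}, $\gamma_{X'}\in K$, and hence $d\omega_3(A)\gamma_{X'}=0$. Since $A$ has rank three, Lemma \ref{lem:curve} makes $T$ special. This case does not occur.

\emph{Case 2: $X=X'$.} We use the notation \eqref{eq:numu}. By \eqref{eq:ranktwo} and \eqref{eq:dpsi}, $\psi'(\nu,\bar\nu)=0$. Since $\gamma$ is trace free, \eqref{eq:basic} gives $\sum_k\alpha_{e_k}^*\psi'=0$. Evaluating this on $(X,\xi)$ and on $(\xi,\bar\xi)$, we find
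\[
\psi'(\bar\nu,\mu)=0,\qquad\psi'(\mu,\bar\mu)=0 .
\]
Put $b=\psi'(\nu,\mu)$, $k_1=\theta(X,\xi,\xi)$, and $k_2=\theta(\xi,\xi,\xi)$. By \eqref{eq:theta} and $\tr\theta=0$, we have $\theta(\xi,\bar\xi,\cdot)=0$. For $Y=z\xi+\bar z\bar\xi+rX$, it follows that
\[
\alpha_Y^*\psi'(X,\xi)=z^2b,\qquad\alpha_Y^*\psi'(\xi,\bar\xi)=0,\qquad\theta(Y,Y,\xi)=z^2k_2+2zrk_1 .
\]
By \eqref{eq:dpsi}, $d\omega_3(\alpha_Y)\gamma_Y$ is a fixed nonzero multiple of
\[
|z|^4\im(b\bar k_2)+2r|z|^2\im(zb\bar k_1).
\]
By Lemma \ref{lem:curve}, this is nonzero for all $z\ne0$ and $r\in\R$. Therefore $k_2\neq0$ and $k_1=0$, and so $\theta(X,\cdot,\cdot)=0$.

The differential of $\eta\colon M\to\bS^7$ takes values in $N_1$, and $\ip{d\eta(Z),\alpha(Y,Y')}=-\theta(Z,Y,Y')$. So $d\eta$ has kernel $\R X$, and its image together with $\eta$ spans the orthogonal complement of the five-dimensional space $V=T\oplus\alpha_XT$. By the constant rank theorem, $\eta$ and the image of $d\eta$ are constant along the integral curves of $X$. Hence so is $V$.

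By Lemma \ref{lem:rank} for $\alpha_X$ and the first cousin principle,
\[
\omega|_V=X^\flat\wedge(e_1^\flat\wedge e_2^\flat+f_1^\flat\wedge f_2^\flat).
\]
This form determines $X$ up to sign. Thus $X$ is constant along its integral curves, and they are straight lines.
\end{proof}

\subsection{Ruled submanifolds}

The last step of the next proof uses the leading term of the Cotton tensor of a nearly flat graph. Iliashenko \cite{Ili} uses the same device at branch points.

\begin{proposition}\label{prop:ruled}
If an admissible $M^3\subset\R^8$ is ruled, then $\omega$ is associative or $M$ lies in a translate of a Special Lagrangian subspace.
\end{proposition}

\begin{proof}
Parametrize a part of $M$ analytically by $G(t,y)=p(y)+tX(y)$, where $|X|=1$. The field $X$ is not constant. Otherwise $X^\flat\wedge\iota_X\omega$ would calibrate $M$, contrary to (C3).

In fact $dX$ has rank two somewhere. If its normal part $\alpha_X$ is nonzero at a point, this follows from Lemma \ref{lem:rank}. If $\alpha_X\equiv0$, then $\gamma(X,Z,\cdot)=-\alpha_{dX(Z)}$. Suppose that $dX(Y)=0$ for some nonzero $Y\perp X$ at a point where $\alpha\neq0$. Then every $\alpha_{dX(Z)}$ annihilates $X$ and $Y$, so it vanishes. As $dX(Z)\perp X$, this gives $dX=0$ at that point. We may thus assume that $y\mapsto X(y)$ is an immersion.

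By analyticity, for all $t\in\R$ the map $G$ is conformally flat, with tangent planes in $\Gr(\omega)$, wherever it is an immersion. As $R\to\infty$, the maps $G_R(t,y)=G(Rt,y)/R$ converge smoothly to $tX(y)$. So this cone is calibrated and conformally flat. It is conformal to the product of its link with a line, and hence the link has constant curvature $c$.

Suppose that $c\ne1$ and that $\omega$ is not associative. By Lemmas \ref{lem:cone3} and \ref{lem:isolated}, the cone lies in a Special Lagrangian subspace $W$. Its nullity vectors are radial, so its tangent planes have no nonzero vector in common. By Lemma \ref{lem:isolated}(1), for large $R$ an open part of $G_R$ has its tangent planes in $W$. By analyticity, $M$ lies in a translate of $W$.

It remains to exclude $c=1$. Then the link is totally geodesic, and we may take $X(y)=y\in\bS^2\subset\R^3$. Write $p=(\zeta,\rho)\in\R^3\times\R^5$, and extend $\zeta,\rho$ homogeneously of degree zero. With $x=ty$ we have $G_R=(x+\zeta/R,\rho/R)$. Over a fixed small ball this is the graph of $u_R/R$, where $u_R\to\rho$ smoothly.

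The minimal surface equation shows in the limit that $\rho$ is harmonic. The second fundamental forms, multiplied by $R$, converge to $D^2\rho$, and $D^2\rho(y,\cdot)=-d\rho$ on $\bS^2$. So $\rho|_{\bS^2}$ is weakly conformal by Lemma \ref{lem:rank}, say $\ip{d\rho,d\rho}=w\,g_{\bS^2}$. The metrics $|dx|^2+R^{-2}\ip{du_R,du_R}$ are conformally flat. Hence the Cotton tensor of
\[
dt^2+(t^2+\varepsilon w)\,g_{\bS^2}
\]
vanishes to first order in $\varepsilon$.

The level sets of $t$ in this metric are umbilic, with principal curvature $t^{-1}-\varepsilon t^{-3}w+O(\varepsilon^2)$. So the Schouten tensor is $O(\varepsilon)$, its tangential part is a multiple of the metric, and its mixed part is $\varepsilon t^{-3}dw+O(\varepsilon^2)$. For tangential $Y,Z$, the trace free part of $(\nabla_YS)(\partial_t,Z)-(\nabla_{\partial_t}S)(Y,Z)$ is therefore, to first order, $\varepsilon t^{-3}$ times the trace free Hessian of $w$ on $\bS^2$. This Hessian vanishes, and so $w$ is the restriction of an affine function.

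In a stereographic coordinate, $\rho_z$ is holomorphic and $|\rho_z|^2=2w/(1+|z|^2)^2$. Polarizing as in Calabi \cite{Cal}, we get
\[
\bigl\langle\rho_z(z),\overline{\rho_z(z')}\bigr\rangle=\frac{a_0+a_1z+\bar a_1\bar z'+a_2z\bar z'}{(1+z\bar z')^3}.
\]
As $z'$ varies, the left side spans a space of functions of $z$ of dimension at most five. Unless all $a_j$ vanish, the right side has its only pole at $-1/\bar z'$ for all but finitely many $z'$, and it spans an infinite-dimensional space. Thus $w=0$ and $\rho$ is constant. Then $M$ lies in a $3$-plane, a contradiction.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
By (C1), (C2), and Liouville's theorem, $F$ maps a small ball in $\{DF\ne0\}$ onto an admissible $M$. Lemma \ref{lem:lowcodim} gives $m\ge2n-1$. So $n=3$ or $(n,m)=(4,7)$.

Let $n=3$. We may assume $m=8$, by pulling $\omega$ back under a projection, and that $\omega$ is not associative. If some open part of $M$ has no special tangent plane, then $M$ lies in a translate of a Special Lagrangian subspace, by Propositions \ref{prop:dichotomy} and \ref{prop:ruled}. Otherwise the special tangent planes are dense. By Lemmas \ref{lem:special} and \ref{lem:isolated}(2), each tangent plane then lies in one of finitely many Special Lagrangian subspaces. One of them contains the tangent planes of an open part of $M$. In both cases, analyticity and (C4) give (1).

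Let $(n,m)=(4,7)$. By Proposition \ref{prop:coassoc} and Liouville's theorem, $F$ agrees on an open set with a map $A\circ E\circ g$. This map is an analytic immersion on the connected set $\Omega'=\Omega\setminus g^{-1}\{0,\infty\}$. At a limit point in $\Omega'$ of the interior of the coincidence set we have $DF\ne0$, so $F$ is analytic nearby. Hence the two maps agree on $\Omega'$, and by continuity on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the Liouville property fails, then Theorem \ref{thm:curves} and Lemma \ref{lem:isolated} give the stated normal forms. Each of them contains $\omega_\SL$ or $\omega_\coassoc$, and those listed on $\R^7$ are calibrations by convexity.

Conversely, $\omega_\SL$ has an entire conformal curve with nonplanar image \cite[Proposition 1.6]{IP}, and $\omega_\coassoc$ has the curve $E$. If $\omega$ contains either form, we obtain such a curve for $\omega$, after reflecting the domain if necessary.
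\end{proof}

\section{Entire conformal curves}\label{sec:entire}

\subsection{Reduction to cones}

Ikonen \cite{Iko} obtains cones over round spheres by blowing up conformal curves at a point. At infinity flat links also occur, and we find them by the method of Wiman and Valiron \cite{Hay}. The relation between Ricci curvature and the $n$-Laplacian used below is known; see Ma and Qing \cite{MQ}.

\begin{proposition}\label{prop:reduction}
Let $3\le n\le m$, and suppose that $\omega\in\Lambda^n\R^m$ has a non-affine entire conformal curve $F$. Then $\omega$ calibrates the cone over a minimal isometric immersion $f\colon L\to\bS^{m-1}$, where $L$ is $\R^{n-1}$ or a round $(n-1)$-sphere of radius greater than one.
\end{proposition}

\begin{proof}
Assume $DF(0)\ne0$, and put $\phi=\log\|DF\|$. Where $\phi$ is finite, the Ricci tensor of $e^{2\phi}|dx|^2$ is nonpositive, so
\begin{equation}\label{eq:nlap}
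|\nabla\phi|^2\Delta\phi+(n-2)D^2\phi(\nabla\phi,\nabla\phi)=-\Ric(\nabla\phi,\nabla\phi)\ge0 .
\end{equation}
Thus $\phi$ is $n$-subharmonic. Comparison with the functions $a\log|x|+b$ shows that $\Lambda(t)=\max_{|x|=e^t}\phi$ is convex and nondecreasing. It is not constant, by (C2). So its right derivative $\kappa(t)$ increases to a limit $\kappa_\infty\in(0,\infty]$.

Conformal $\omega$-curves with locally uniformly bounded differentials, normalized at one point, subconverge in $C^1_{\mathrm{loc}}$. This follows from the interior $C^{1,\alpha}$ estimate for $n$-harmonic maps \cite{Uhl}.

If $\kappa_\infty<\infty$, the maps $e^{-t-\Lambda(t)}(F(e^tx)-F(0))$ subconverge as $t\to\infty$ to a curve $G$ with $\|DG\|\le|x|^{\kappa_\infty}$. Equality holds at a point of the unit sphere.

Let $\kappa_\infty=\infty$. For large $t$, regard $u=1/\kappa$ as a nonincreasing function of $\Lambda$. Its integral diverges, so it does not decay exponentially. Hence there are $\Lambda_j=\Lambda(t_j)\to\infty$ with $u(\Lambda_j+j)/u(\Lambda_j-j)\to1$. Then
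\[
\Lambda\bigl(t_j+s/\kappa(t_j)\bigr)-\Lambda_j\to s
\]
locally uniformly in $s$. Choose $x_j$ with $|x_j|=e^{t_j}$ and $\phi(x_j)=\Lambda_j$, and rotations $O_j$ taking the first basis vector to $x_j/|x_j|$. Put $r_j=e^{t_j}/\kappa(t_j)$. The maps
\[
y\mapsto e^{-\Lambda_j}r_j^{-1}\bigl(F(x_j+r_jO_jy)-F(x_j)\bigr)
\]
subconverge to a curve $G$ with $\|DG\|\le e^{y_1}$. Equality holds at the origin.

In both cases $\log\|DG\|$ touches from below an $n$-harmonic function with nonvanishing gradient. Near a contact point it is smooth, and \eqref{eq:nlap} is uniformly elliptic. By the strong maximum principle, equality holds everywhere. So $G$ induces the metric $dr^2+r^2g_L$, where $L$ is the sphere of radius $1+\kappa_\infty$ or $\R^{n-1}$. Since $\Ric(\partial_r,\partial_r)=0$, we have $\alpha_{\partial_r}=0$. Since $\nabla(r\partial_r)$ is the identity, $G-r\partial_rG$ is constant. Thus $G=rf$ after a translation.
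\end{proof}

\subsection{Four-dimensional cones in $\R^8$}

\begin{proposition}\label{prop:cone4}
Let $L$ be $\R^3$ or a round $3$-sphere of curvature $c<1$. If $\omega\in\Lambda^4\R^8$ calibrates the cone over an isometric immersion $f\colon L\to\bS^7$, then $\omega$ contains $\omega_\SL$ or $\omega_\coassoc$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:killing}, the analytic subset $\{\alpha(X,X)=0\}$ of the unit tangent bundle projects onto $L$. By stratification and Sard's theorem, it has a smooth section over some open set. This section is a Killing field and extends to a unit Killing field $X$ on $L$. By analyticity, $XXf=-f$ on $L$. The map $h=f-iXf\colon L\to\C^8$ satisfies
\[
Xh=ih,\qquad\ip{h,h}=0,\qquad|h|^2=2,\qquad\Delta h=-3h .
\]

\emph{The spherical case.} Identify $L$ with $\SU(2)$ so that $X$ and $\xi$ are left invariant. Let $\cP_d$ be the representation on binary forms of degree $d$, with unit weight vectors $v_{-d},v_{-d+2},\dots,v_d$. By the Peter--Weyl theorem, $h(u)=\iota(uv_w)$ for a linear map $\iota\colon\cP_d\to\C^8$, where $w=c^{-1/2}>1$ and $d(d+2)=3w^2$.

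Consider the functions $\varphi_j(u)=|\iota(uv_j)|^2$. In the notation of Lemma \ref{lem:killing}, $\xi h=(1-i\ell)\xi-i\nu$, where $\ell$ and $|\nu|$ are constant. There is a similar formula for $\bar\xi h$. So $\varphi_w$ and $\varphi_{w\pm2}$ are constant. Next, $\Delta\varphi_j$ is a combination, with positive constant coefficients, of the differences $\varphi_{j\pm2}-\varphi_j$ with $|j\pm2|\le d$. By induction, $\varphi_d$ is constant. This says that $|\iota(l^d)|^2$ is a constant multiple of $|l|^{2d}$ for linear forms $l$. By polarization, $\iota$ is a multiple of an isometric embedding. Hence $d\le7$, and therefore $d=6$ and $w=4$.

Normalize $\iota$ to be isometric, and let $\beta=\iota^t\iota$. Since $\ip{h,h}=0$, the symmetric form $\beta$ annihilates the submodule of
\[
S^2\cP_6=\cP_{12}\oplus\cP_8\oplus\cP_4\oplus\cP_0
\]
generated by $v_4^2$. Raising and then lowering shows that this submodule contains $v_6v_2$. It thus contains the whole weight $8$ space, and hence $\cP_{12}\oplus\cP_8$. So $\beta$ has components only in $\cP_4\oplus\cP_0$, and
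\[
I-\beta^*\beta=\iota^*(I-\bar\iota\,\iota^t)\,\iota\in\operatorname{End}\cP_6\cong\cP_6\otimes\cP_6
\]
has no component in $\cP_{12}$. This operator has rank at most one, because $\bar\iota\,\iota^t$ is the orthogonal projection onto a hyperplane. But the $\cP_{12}$-component of a nonzero simple tensor is a product of two nonzero polynomials. So the operator is zero, and $\iota(\cP_6)$ is invariant under conjugation. The cone thus lies in a seven-dimensional subspace, and Proposition \ref{prop:coassoc} applies to the restriction of $\omega$.

\emph{The flat case.} Take coordinates $(t,y)\in\R\times\R^2$ with $X=\partial_t$. Each $f(t,\cdot)$ is a flat minimal surface in $\bS^7$. By \eqref{eq:torus}, it has at most four pairs $\pm k_j$ of frequencies. For generic $t$, all frequencies of $f(0,\cdot)$ and $f(\pi/2,\cdot)$ occur in it. Hence
\[
h=e^{it}\sum_{k\in\{\pm k_j\}}w_k\,e^{i\ip{k,y}},\qquad w_k\in\C^8,
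\]
with at most four pairs. Since $f=\re h$ is isometric, $\ip{d_yh,\bar h}=0$ and $\ip{d_yh,d_yh}=0$.

A nonzero vector of $\R^2$ is a sum of two vectors of a given length in at most one way. Comparing Fourier coefficients in these two identities and in $\ip{h,h}=0$, we get
\[
\ip{w_k,\bar w_l}=0\ \ (l\ne k),\qquad\ip{w_k,w_l}=0\ \ (l\ne-k),\qquad\sum_j\rho_j\,k_j\otimes k_j=0,
\]
where $\rho_j=\ip{w_{k_j},w_{-k_j}}$. On $\C^4$, let $\sigma_j$ be the area form of the $j$th factor. Note that $\sigma_j\wedge\sigma_l$ vanishes on a $4$-plane if $\sigma_j$ and $\sigma_l$ both vanish on some $3$-plane in it.

Suppose that some $\rho_j\ne0$. Any three of the $k_j\otimes k_j$ are independent. So there are four pairs, and after a shift of $t$ all $\rho_j$ are real and nonzero. The real and imaginary parts of the $w_{\pm k_j}$ span four mutually orthogonal subspaces of dimension at least two, which must be planes. Hence, in suitable coordinates,
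\[
f=\bigl(z_j(t)e^{i\ip{k_j,y}}\bigr)_{j=1}^4,\qquad|z_j(t)|^2=\mathrm{const}+\rho_j\cos2t .
\]
At $t=0$, every $\sigma_j$ vanishes on the tangent space of $L$. Average $\omega$ over the action of $y$. Four pairwise nonparallel plane vectors of equal length have no vanishing signed sum. So $\bar\omega$ is a combination of the $\sigma_j\wedge\sigma_l$. It vanishes on the cone at $t=0$, which is a contradiction.

Thus all $\rho_j$ vanish, and the nonzero $w_k$ determine mutually orthogonal planes. There are four of them, by Lemma \ref{lem:lowcodim}. So $f$ is an orbit of $\R^3$ acting diagonally on $\C^4$, with pairwise nonparallel weights that span $\R^3$ and hence satisfy just one linear relation. Averaging over this action, and conjugating some coordinates, gives
\[
\bar\omega=\chi+\re(b\,dz_1\wedge\dots\wedge dz_4),
\]
where $\chi$ is a combination of the $\sigma_j\wedge\sigma_l$. We may take $b\ge0$. Since $\chi$ vanishes on the cone, $b\ge1$. The $\SU(4)$-average of $\chi$ is a multiple of $\omega_\symp^2$, so the mean of $\bar\omega$ over the Special Lagrangian planes is $b$. Therefore $b=1$, and $\bar\omega$ calibrates all of these planes.
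\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
If $\omega$ contains $\omega_\SL$ or $\omega_\coassoc$, the curves used in the proof of Theorem \ref{thm:main} are entire and not affine. Conversely, let $\omega$ have a non-affine entire curve. If $n=3$, apply Proposition \ref{prop:reduction} and Lemma \ref{lem:cone3}, noting that $\omega_\assoc$ contains $\omega_\SL$. If $(n,m)=(4,8)$, apply Propositions \ref{prop:reduction} and \ref{prop:cone4}. The remaining cases follow from Theorem \ref{thm:main}, since entire inner M\"obius curves are affine.
\end{proof}

\subsection{An example in dimension nine}

\begin{proof}[Proof of Proposition \ref{prop:nine}]
On the space of real $3\times3$ matrices, consider the Pontryagin form
\[
\Pi=\tfrac12\sum_{i<j}\Omega_{ij}\wedge\Omega_{ij},\qquad\Omega_{ij}=\sum_kdx_{ik}\wedge dx_{jk}.
\]
It is invariant under $\SO(3)\times\SO(3)$, and $|\Pi|^2=9$. Its comass is $\sqrt{3/2}$ by \cite{GMM}; see also \cite{DH99}. Put $\omega=\sqrt{2/3}\,\Pi$.

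The tangent plane at $I$ of the cone over $\SO(3)$ is spanned by $I$ and the skew matrices. On this plane, suitably oriented, each $\frac12\Omega_{ij}\wedge\Omega_{ij}$ takes the value $1/\sqrt6$. So $\omega$ calibrates the cone, as is known. The covering map $\mathrm{Ad}\colon\bS^3\to\SO(3)$ has $|\mathrm{Ad}|^2=3$ and induces the metric $8g_{\bS^3}$. Hence $x\mapsto|x|^{\sqrt{8/3}}\,\mathrm{Ad}(x/|x|)$ is a non-affine entire conformal $\omega$-curve, for one orientation of $\R^4$.

For $\tau=\omega_\SL\in\Lambda^4\R^8$ and for $\tau=\omega_\coassoc$, invariance under $\SU(4)$ and $G_2$ shows that the mean of the calibrated unit $4$-vectors is dual to $\tau/|\tau|^2$. A calibration containing $\tau$ therefore has squared norm at least $|\tau|^2$, which is $8$ and $7$, respectively. But $|\omega|^2=6$.
\end{proof}

\end{document}
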